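\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title{Tricritical polymers on expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt and Slade analysed a random walk on the complete graph with three-body repulsion and two-body attraction. Using numerical input, they obtained a tricritical phase diagram for its density transition. We remove the numerical input and prove that this phase diagram occurs on all sufficiently good spectral expanders, including random regular graphs of large fixed degree. The phase boundary has a first-order part and a second-order part, which meet at a single tricritical point. On $N$ vertices, the susceptibility and the length of the walk have order $N^{1/2}$ in the critical window and $N^{2/3}$ in the tricritical window, with universal profiles and limit laws. The proof represents the interaction by complex random site weights. A heat-bath dynamics converts the resulting complex averages into probability measures, and a harmonic measure estimate turns upper bounds into lower bounds.
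\end{abstract}

\section{The model and results}

\subsection{Introduction}

A polymer whose monomers both repel and attract one another can pass from a dilute to a dense state in two ways. For weak attraction the density is expected to rise continuously from zero, and for strong attraction it is expected to jump. The two regimes should be separated by one tricritical point, the theta point, which has its own critical exponents.

Bauerschmidt and Slade \cite{BS} developed this picture for a continuous-time walk on the complete graph. They reduced the model to a one-dimensional integral involving an effective potential $V$, and found the asymptotic behaviour of the two-point function, susceptibility and expected length under each of five hypotheses on the shape of $V$. For the cubic interaction, they determined numerically where each hypothesis holds. The reduction to one dimension depends on the transition matrix having rank one.

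We prove that the tricritical behaviour persists whenever the nontrivial eigenvalues of the transition matrix are bounded in modulus by a small constant. The degree may stay bounded as the volume grows, and neither transitivity nor large girth is assumed. The tricritical point then depends on the graph, and it must be located within a window that shrinks as a power of the volume. We also prove the phase diagram on the complete graph, in the whole parameter plane.

Earlier results on finite graphs mostly concern purely repulsive walks. The self-avoiding walk on the complete graph is treated in \cite{DGGNZ,Slade}, and the critical window of the weakly self-avoiding walk on that graph in \cite[Section~1.5.4]{MPS}. Yadin \cite{Yadin} established dilute and dense phases for self-avoiding walk on finite graphs of large girth. With attraction, tricritical points appear in Bethe lattice calculations in the physics literature, e.g.\ \cite{SS}, and a weakly coupled tricritical point on $\mathbb Z^3$ is constructed in \cite{BLS}.

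Our main tool comes from work on the sign problem. Positive representations of complex weights, and the complex heat bath built from them, were studied by Salcedo \cite{Sal07,Sal16}. We prove that this heat bath converges under a condition of Dobrushin's type \cite{Dob}. A different complex version of Glauber dynamics is used in \cite{LWYY} to prove absence of zeros.

\subsection{The model}

Let $P$ be a symmetric stochastic matrix on a set $\Lambda$ of $N$ vertices. Let $X$ be the walk with generator $P-I$, and let $L_{T,x}$ be its local time at $x$ up to time $T$. For $g,\nu\in\R$, set
\[
p(s)=e^{-s^3-gs^2-\nu s},\qquad p_N(L_T)=\prod_{x\in\Lambda}p(L_{T,x}).
\]
The \emph{two-point function} and the \emph{susceptibility} are
\[
G_{xy}=\int_0^\infty E_x\big(p_N(L_T)\one_{X(T)=y}\big)\,dT,\qquad
\chi=\frac1N\sum_x\chi_x,\quad\text{where }\chi_x=\sum_yG_{xy}.
\]
The \emph{length} $L$ has probability density $\chi^{-1}E\,p_N(L_T)$ at $T\ge0$, where $X(0)$ is uniform under $E$.

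Let $J$ be the matrix with all entries $1/N$. The model of \cite{BS} is $P=J$. Our hypothesis is that the $\ell^2$ operator norm $\|P-J\|$ is small. For simple random walk, this norm is at most $3/\sqrt d$ on a non-bipartite $d$-regular Ramanujan graph \cite{LPS}, and with high probability on a random $d$-regular graph \cite{Fri}.

Let $M_k=\int_0^\infty p(s)e^{-s}s^k\,ds$. Put $a_0=1$ and $a_k=M_{k-1}/(k-1)!$ for $k\ge1$. The \emph{effective potential} of \cite{BS} is
\[
V(t)=t-\log A(t),\qquad A(t)=\sum_{k\ge0}\frac{a_kt^k}{k!}.
\]
In particular $V(0)=0$, $V'(0)=1-M_0$ and $V''(0)=M_0^2-M_1$.

\subsection{Phase diagram for the complete graph}

\begin{theorem}\label{thm:mf}
The set $\{V'(0)=0\}$ is an analytic curve $\nu=\nu_s(g)$, $g\in\R$. Along it, $V''(0)$ has positive derivative and vanishes at exactly one point $g_c$. There is a convex function $\nu_c:\R\to\R$, analytic away from $g_c$, with $\nu_c=\nu_s$ on $[g_c,\infty)$ and $\nu_c>\nu_s$ on $(-\infty,g_c)$, such that the following table holds (with $t_0>0$).
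\begin{center}
\begin{tabular}{llll}
region & & minimisers of $V$ & \\ \hline
dilute phase & $\nu>\nu_c(g)$ & $0$ & $V'(0)>0$\\
second-order curve & $\nu=\nu_c(g)$, $g>g_c$ & $0$ & $V'(0)=0<V''(0)$\\
tricritical point & $\nu=\nu_c(g)$, $g=g_c$ & $0$ & $V'(0)=V''(0)=0<V'''(0)$\\
first-order curve & $\nu=\nu_c(g)$, $g<g_c$ & $0$ and $t_0$ & $V'(0)>0$, $0<V''(t_0)<1$\\
dense phase & $\nu<\nu_c(g)$ & $t_0$ & $0<V''(t_0)<1$
\end{tabular}
\end{center}
\end{theorem}

Thus the five cases of \cite[Definition~1.2]{BS} partition the plane as the numerical calculations indicated, and \cite[Theorems~1.3--1.4]{BS} apply at every $(g,\nu)$. The sign conditions on the moments used for \cite[Theorem~1.5]{BS} are proved at the end of Section~\ref{sec:mf}.

\subsection{General results}

Fix any bounded open rectangle $\cK=I\times I'$ such that $g_c\in I$ and $I'$ contains the closures of $\nu_s(I)$ and $\nu_c(I)$. From now on $(g,\nu)\in\cK$, constants may depend on $\cK$, and
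\begin{equation}\label{e:gap}
\|P-J\|\le\lambda,\qquad 0<\lambda\le\lambda_0,
\end{equation}
where $\lambda_0>0$ is a sufficiently small constant depending only on $\cK$.

For large $N$, Proposition~\ref{prop:small} associates to $P$ four real functions $v_{1,N},v_{2,N},v_{3,N},\beta_N$ of $(g,\nu)$. They are holomorphic in a fixed complex neighbourhood of $\overline\cK$, where
\begin{equation}\label{e:close}
v_{i,N}=\frac{V^{(i)}(0)}{i!}+O(\lambda+N^{-1}),\qquad \beta_N=1+O(\lambda+N^{-1}).
\end{equation}
The error terms vanish when $P=J$. The free energy $F_N=N^{-1}\log(1+\chi)$ is convex in $(g,\nu)$ by H\"older's inequality, and is uniformly bounded by Proposition~\ref{prop:global}.

We call a sequence of matrices obeying \eqref{e:gap}, with $N\to\infty$, \emph{admissible} if these five functions converge on $\cK$. We denote the limits by $v_1,v_2,v_3,\beta,F$. By Montel's theorem and convexity, \emph{every} sequence obeying \eqref{e:gap} has an admissible subsequence. Some such convention is needed because a sequence could, for example, alternate between two degrees. The \emph{density} is the left derivative $\rho=-\partial_\nu^-F$.

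The next three theorems hold for every admissible sequence.

\begin{theorem}\label{thm:phases}
The set $\{v_1=0\}$ is an analytic curve $\nu=\hat\nu_s(g)$, $g\in I$. Along it, $v_2$ has positive derivative and vanishes at exactly one point $\hat g_c$, where $v_3>0$. There is a convex function $\hat\nu_c:I\to I'$ with the following properties.

\smallskip\noindent
(i) If $\nu>\hat\nu_c(g)$, then $\chi$ and $\mathbb EL$ are bounded in $N$. If $\nu<\hat\nu_c(g)$, then $\chi$ grows exponentially, and $L$ is of order $N$ with probability tending to one. For each $g$, $L/N\to\rho$ in probability for all but countably many $\nu$.

\smallskip\noindent
(ii) If $g\ge\hat g_c$, then $\hat\nu_c(g)=\hat\nu_s(g)$ and the transition is continuous: $\rho(g,\hat\nu_c(g))=0$. If $g<\hat g_c$, then $\hat\nu_c(g)>\hat\nu_s(g)$ and the transition is of first order: $\rho(g,\hat\nu_c(g))>0$.

\smallskip\noindent
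(iii) As $\lambda\to0$, uniformly in the admissible sequence, $\hat g_c\to g_c$, $\hat\nu_c(g)\to\nu_c(g)$ and $F\to-\min V$. Also $\rho\to\partial_\nu V(t_0)$ if $\nu<\nu_c(g)$.
\end{theorem}

The \emph{critical line} is $\{(g,\hat\nu_c(g)):g\ge\hat g_c\}$, and its endpoint at $\hat g_c$ is the \emph{tricritical point}. We write $\alpha=\partial_\nu v_1$, which is positive.

\begin{theorem}\label{thm:window}
Let $(g_N,\nu_N)$ converge to a point of the critical line. Let $k=3$ if this is the tricritical point, and $k=2$ otherwise. Evaluate $v_k,\alpha,\beta$ at the limit point, and put $t_N=(Nv_k)^{-1/k}$. Suppose that $Nt_N^i\,v_{i,N}(g_N,\nu_N)\to x_i\in\R$ for $1\le i<k$. Then, at $(g_N,\nu_N)$,
\begin{equation}\label{e:profile}
\chi\sim\begin{cases}
\displaystyle\beta v_2^{-1/2}N^{1/2}\int_0^\infty e^{-x_1u-u^2}\,du&(k=2)\\[2ex]
\displaystyle\beta v_3^{-1/3}N^{2/3}\int_0^\infty e^{-x_1u-x_2u^2-u^3}\,du&(k=3).
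\end{cases}
\end{equation}
The variable $L/(\alpha Nt_N)$ converges in distribution, with all moments, to the law whose density is proportional to the integrand in \eqref{e:profile}. Moreover,
\begin{equation}\label{e:plateau}
\frac1N\sum_{x,y}\Big|G_{xy}-\frac{\chi_x\chi_y}{N\chi}\Big|=o(\chi).
\end{equation}
\end{theorem}

All values of the $x_i$ can be attained, since $\alpha>0$ and $(g,\nu)\mapsto(v_1,v_2)$ is nonsingular at the tricritical point. For $P=J$ and $x_i=0$ we recover the critical and tricritical cases of \cite[Theorem~1.4]{BS}. On a transitive graph, \eqref{e:plateau} gives $G_{0y}\sim\chi/N$ for all but $o(N)$ vertices $y$, which extends the corresponding formulas for $G_{01}$ in \cite[Theorem~1.3]{BS}.

The last theorem extends \cite[Theorem~1.5]{BS}. Let $U(t)=v_1t+v_2t^2+v_3t^3$, and let $\gamma>0$ be the derivative of $v_2(g,\hat\nu_s(g))$ at $\hat g_c$.

\begin{theorem}\label{thm:exponents}
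(i) As $g\uparrow\hat g_c$, $\ \hat\nu_c(g)-\hat\nu_s(g)\sim\gamma^2(\hat g_c-g)^2/(4\alpha v_3)$. Hence $\hat\nu_c$ is differentiable, but not twice differentiable, at $\hat g_c$.

\smallskip\noindent
(ii) There is a constant $C$ such that $\limsup_N|\chi-\beta/v_1|\le C$ whenever $\nu>\hat\nu_c(g)$. Hence, at $\nu=\hat\nu_c(g)+s$ with $s\downarrow0$, the limiting susceptibility diverges like $\beta/(\alpha s)$ if $g\ge\hat g_c$ and stays bounded if $g<\hat g_c$.

\smallskip\noindent
(iii) Let $(g,\nu)$ tend to a point of the critical line in any manner, through points off that line with $\nu\le\hat\nu_c(g)$. Then $\rho\sim\alpha\hat t$, where $\hat t$ is the local minimiser of $U$. In particular, as $s\downarrow0$,
\[
\rho\sim\begin{cases}
\alpha^2s/(2v_2)&\text{at }(g,\hat\nu_c(g)-s),\ g>\hat g_c\\
\alpha^{3/2}(s/(3v_3))^{1/2}&\text{at }(\hat g_c,\hat\nu_c(\hat g_c)-s)\\
\alpha\gamma s/(2v_3)&\text{at }(\hat g_c-s,\hat\nu_c(\hat g_c-s)).
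\end{cases}
\]
\end{theorem}

Some of the information available for $P=J$ is not obtained here. In the dense phase and on the first-order curve we control $\chi$ only on the exponential scale, and we do not exclude further small jumps of $\rho$ inside the dense phase. We also do not treat $G_{xx}$. Tori and hypercubes do not satisfy \eqref{e:gap}.

Section~\ref{sec:rep} writes $\chi$ as a one-dimensional integral, and Section~\ref{sec:est} estimates the integrand. Section~\ref{sec:proofs} proves Theorems~\ref{thm:phases}--\ref{thm:exponents}. It uses Theorem~\ref{thm:mf}, which is proved separately in Section~\ref{sec:mf}.

\section{Integral representation}\label{sec:rep}

\subsection{Site weights}

We first show that, uniformly for bounded $(g,\nu)$,
\begin{equation}\label{e:growth}
a_{k+1}/a_k\to0,\qquad\text{and hence}\qquad V(t)\ge t/2-C\quad(t\ge0).
\end{equation}
Let $w(s)=p(s)e^{-s}$ and $q(s)=3s^2+2gs+\nu$, so that $w'=-(1+q)w$. For $k\ge1$, integration by parts gives $kM_{k-1}=\int(1+q)s^kw\ge M_{k+2}-CM_k$. The moments are log-convex, so $x=M_k/M_{k-1}$ obeys $x^3\le k+Cx$. Thus $a_{k+1}/a_k=x/k=O(k^{-2/3})$.

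Write $b=a_1$. We fix $R\ge10$, $b_0\in(0,1]$, and a complex neighbourhood of $\overline\cK$ in which $|b|\ge b_0$ and $|a_k|\le(R/10)^k$, and such that $a_{k+1}\le(R/10)a_k$ at its real points.

Let $D=\{\xi\in\mathbb C^\Lambda:\max_x|\xi_x|\le R\}$, and let $\cH$ be the space of functions holomorphic near $D$. Define a linear functional $\cE$ on $\cH$ by replacing each monomial $\prod_x\xi_x^{n_x}$ in the Taylor series by $\prod_xa_{n_x}$. By Cauchy's estimate, $\cE$ is continuous for the supremum norm on $D$. We write $\cE_x$ for the same operation in the single variable $\xi_x$. We regard $\xi$ as a diagonal matrix, and put $\langle\varphi,\varphi'\rangle=N^{-1}\sum_x\varphi_x\varphi'_x$. Define
\[
Y_\tau(\xi)=\langle\one,e^{\tau P\xi}\one\rangle,\qquad B(t)=\cE Y_{Nt},\qquad W(t)=e^{-Nt}B(t).
\]

\begin{lemma}\label{lem:rep}
The entire function $B$, and each entry of $\cE(\xi e^{NtP\xi})$, have nonnegative Taylor coefficients, and
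\begin{equation}\label{e:rep}
1+\chi=N\int_0^\infty W(t)\,dt,\qquad G=N\int_0^\infty e^{-Nt}\cE(\xi e^{NtP\xi})\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Construct $X$ from a rate-one Poisson clock and a $P$-chain. On the event that $[0,T]$ consists of $n$ holding intervals, integration over $T$ gives their lengths the measure $\prod_{i\le n}e^{-s_i}ds_i$. A vertex that carries $k$ of these intervals therefore contributes the factor $a_k$. Thus $G=\sum_{n\ge1}\cE(\xi(P\xi)^{n-1})$, and $1+\chi=\sum_{n\ge0}c_n$ with $c_n=\cE\langle\one,(P\xi)^n\one\rangle\ge0$. Since $B(t)=\sum_nc_n(Nt)^n/n!$, termwise integration gives \eqref{e:rep}.
\end{proof}

For $P=J$ we have $Y_{Nt}=e^{t\sum_x\xi_x}$, and hence $W=e^{-NV}$. In general $-N^{-1}\log W$ plays the role of the effective potential.

\subsection{Positive representations}

Suppose that $m_0=1$ and $|m_k|\le2(R/10)^k$. Then
\begin{equation}\label{e:circle}
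\Big(1+2\Re\sum_{k\ge1}m_kR^{-k}e^{-ik\theta}\Big)\frac{d\theta}{2\pi}
\end{equation}
is a probability measure, under which $Re^{i\theta}$ has $k$th moment $m_k$. In particular, $\cE$ is integration against a product probability measure on $D$. The next proposition shows that positivity survives a small complex tilt.

\begin{prop}\label{prop:heat}
For each $\kappa\in(0,1)$ there is $\epsilon>0$, depending only on $\kappa$ and $R$, with the following property. Let $f\in\cH$ satisfy
\begin{equation}\label{e:dob}
\sup_D|\partial_xf|\le\epsilon,\qquad\sum_y\sup_D|\partial_x\partial_yf|\le\epsilon\qquad(x\in\Lambda).
\end{equation}
Then $\cE e^f\ne0$, and there is a probability measure $\mu$ on $D$ such that, with $\eta=\kappa^2/(128R^2)$,
\[
\frac{\cE(e^f\Phi)}{\cE e^f}=\int\Phi\,d\mu\quad(\Phi\in\cH),\qquad
\mu\Big(\Big|\frac1N\sum_x\xi_x-b\Big|>\kappa\Big)\le4e^{-2\eta N}.
\]
\end{prop}

\begin{proof}
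Fix all variables except $\xi_x$, and let $h=\exp(f-f|_{\xi_x=0})$. Then $h(0)=1$, and $|h-1|\le\delta:=e^{R\epsilon}-1$ for $|\xi_x|\le R$. By Cauchy's estimate,
\[
|\cE_x(h\xi_x^k)-a_k|\le\tfrac19\delta(R/10)^k.
\]
For small $\epsilon$, the numbers $m_k=\cE_x(h\xi_x^k)/\cE_xh$ therefore obey $|m_k|\le2(R/10)^k$ and $|m_1-b|\le\kappa/2$. Consequently the operator
\[
T_x\Phi=\cE_x(e^f\Phi)/\cE_xe^f
\]
maps $\cH$ to itself, and agrees on $\cH$ with the Markov kernel on $D$ that resamples $\xi_x$ from \eqref{e:circle}. Since $T_x\Phi$ does not depend on $\xi_x$, we have $\cE(e^fT_x\Phi)=\cE(e^f\Phi)$.

Let $[\Phi]=\max_y\sup_D|\partial_y\Phi|$. We have $\partial_xT_x\Phi=0$, and for $y\ne x$,
\[
\partial_yT_x\Phi=T_x\partial_y\Phi+\big(T_x(\Phi\,\partial_yf)-T_x\Phi\;T_x\partial_yf\big).
\]
The last term is a covariance under a probability measure, so its modulus is at most $4R^2[\Phi]\sup_D|\partial_x\partial_yf|$. For $T=N^{-1}\sum_xT_x$ and $\epsilon\le1/(8R^2)$, it follows that
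\[
[T\Phi]\le\Big(1-\frac1{2N}\Big)[\Phi].
\]
Thus $T^n\Phi-T^n\Phi(0)\to0$ uniformly on $D$ as $n\to\infty$. Let $\mu'$ be a weak limit point of the laws of the $T$-chain started at $0$. From $\cE(e^f\Phi)=\cE(e^fT^n\Phi)$ we obtain $\cE(e^f\Phi)=\cE(e^f)\int\Phi\,d\mu'$. The choice $\Phi=e^{-f}$ shows that $\cE e^f\neq0$.

Define $\mu$ by starting from $\mu'$ and resampling each coordinate once, in a fixed order. This does not change the integral of any $\Phi\in\cH$. Each new coordinate has conditional mean within $\kappa/2$ of $b$. Azuma's inequality, applied to the real and imaginary parts, gives the last assertion.
\end{proof}

\subsection{Separation of the constant mode}

Let $Q=P-J$, and define
\[
\varphi_j=\xi(Q\xi)^{j-1}\one,\qquad S_j=\langle\one,\varphi_j\rangle,\qquad\psi(z)=\sum_{j\ge2}S_jz^{1-j}.
\]
Note that $S_1=N^{-1}\sum_x\xi_x$. We have $\|Q\|\le\lambda$, and the rows and columns of $Q$ have $\ell^1$ norm at most $2$. Hence
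\begin{equation}\label{e:Sj}
\sup_D|S_j|\le R^j\lambda^{j-1},\qquad
\sup_D|\partial_xS_j|+\sum_y\sup_D|\partial_x\partial_yS_j|\le\frac{j^2(2R)^j}N.
\end{equation}
Expanding each factor $P$ as $J+Q$ and summing a geometric series, we obtain for large $|z|$
\begin{align}
\langle\one,(z-P\xi)^{-1}\one\rangle&=\frac1{z-S_1-\psi(z)},\label{e:res}\\
\xi(z-P\xi)^{-1}&=\xi(z-Q\xi)^{-1}+\frac1N\,\frac{\sum_{i,j\ge1}z^{1-i-j}\varphi_i\varphi_j^{\mathsf T}}{z-S_1-\psi(z)}.\label{e:resmat}
\end{align}
The function $Y_\tau$ is the integral of \eqref{e:res} against $e^{\tau z}dz/(2\pi i)$ over a large circle.

\section{Estimates on the effective potential}\label{sec:est}

In this section, constants do not depend on $N$, $P$ or $\lambda$.

\subsection{A global upper bound}

\begin{prop}\label{prop:global}
Let $t\in\mathbb C$, and suppose that $2|A(u)|\ge A(|u|)$ on the segment $[0,t]$. Then
\begin{equation}\label{e:globalC}
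|B(t)|\le(1+N|t|)\,e^{C\sqrt\lambda N|t|}\max_{u\in[0,t]}|A(u)|^N.
\end{equation}
In particular,
\begin{equation}\label{e:global}
W(t)\le(1+Nt)\,e^{-N(V(t)-C\sqrt\lambda\,t)}\qquad(t\ge0).
\end{equation}
\end{prop}

\begin{proof}
We integrate the identity
\[
\frac{e^{\tau z}}{z-S_1-\psi}=\frac{e^{\tau(S_1+\psi)}}{z-S_1-\psi}+\int_0^\tau e^{(\tau-\sigma)z+\sigma(S_1+\psi)}\,d\sigma
\]
over a large circle in $z$. Since $\psi(\infty)=0$, the first term on the right contributes $e^{\tau S_1}$. In the second term we shrink the circle to $|z|=\sqrt\lambda$, where $|\psi|\le2R^2\sqrt\lambda$ by \eqref{e:Sj}. This gives
\[
B(t)=A(t)^N+N\int_0^tdu\oint\frac{dz}{2\pi i}\,e^{N(t-u)z}\,\cE\big(e^{u\sum_x\xi_x}e^{Nu\psi(z)}\big).
\]
Now $|A^{(k)}(u)|\le(R/10)^kA(|u|)$, so \eqref{e:circle} applies with $m_k=A^{(k)}(u)/A(u)$. Therefore $|\cE(e^{u\sum_x\xi_x}\Phi)|\le|A(u)|^N\sup_D|\Phi|$ for $\Phi\in\cH$, and \eqref{e:globalC} follows.
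\end{proof}

\subsection{Expansion at small density}

The error in \eqref{e:global} is linear in $t$, so that bound cannot locate a critical point. The next proposition reduces the error to order $t^4$ at fixed $\lambda$. Its proof uses the fact that the first bound in \eqref{e:Sj} decays in $j$ much faster than the second one grows. Terms with $j$ up to a small multiple of $\log(1/|t|)$ are absorbed into the measure by Proposition~\ref{prop:heat}. Since that measure is positive, the remaining terms can be bounded by their supremum.

\begin{prop}\label{prop:small}
There are $t_1,c,C>0$ such that, for large $N$, there are functions $v_{i,N},\beta_N$ as in \eqref{e:close} with the following property. Let $U_N(t)=\sum_{i=1}^3v_{i,N}t^i$. For $(g,\nu)\in\cK$, $|t|\le t_1$ and $|\arg t|\le\pi/4$,
\begin{align}
|W(t)e^{NU_N(t)}|&\le Ce^{CN|t|^4},\label{e:upper}\\
W(t)e^{NU_N(t)}&=\beta_N+O\big(|t|^{1/2}+N|t|^4+e^{-cN|t|}\big)\qquad\text{if }N|t|^4\le1.\label{e:sharp}
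\end{align}
\end{prop}

\begin{proof}
In Steps 1 and 2 the parameters $(g,\nu)$ may be complex.

\smallskip\noindent\emph{Step 1: the leading pole.}
Let $\kappa_0=b_0/100$, and let $s=(s_j)_{j\ge1}$ satisfy $|s_j|\le\kappa_0^j$. For $|z|\ge|b|/8$ we have $|\sum_js_jz^{1-j}|\le2\kappa_0$. By Rouch\'e's theorem on $|z-b|=|b|/2$, the function
\[
\Big(z-b-\sum_{j\ge1}s_jz^{1-j}\Big)^{-1}
\]
has exactly one pole $\zeta(s)$ in $|z|\ge|b|/8$. This pole is simple, $|\zeta-b|\le2\kappa_0$, and its residue $\omega(s)$ obeys $|\omega|\le2$.

Replace $s_j$ by $\sigma^js_j$, and let $\zeta_i,\omega_i$ be the coefficients of $\sigma^i$ in $\zeta,\omega$. For $i\ge1$ these are real polynomials in $1/b,s_1,\dots,s_i$, homogeneous of degree $i$ when $s_j$ is given degree $j$. By Cauchy's estimate and homogeneity, for every $\theta>0$ and $i\ge1$,
\begin{equation}\label{e:hom}
|\zeta_i|\le2\kappa_0\theta^i,\quad|\omega_i|\le2\theta^i\qquad\text{if }|s_j|\le(\kappa_0\theta)^j\text{ for all }j.
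\end{equation}
If $s_j=0$ for all $j\ge2$, then $\zeta=b+s_1$ and $\omega=1$. So $\zeta_1=s_1$, $\omega_1=0$, and for $i\ge2$ both $\zeta_i$ and $\omega_i$ vanish at such $s$.

Now take $s_1=S_1-b$ and $s_j=S_j$ for $j\ge2$, so that the function above is \eqref{e:res}. Define polynomials in $\xi$ by
\[
f_r=N\Big(b+\sum_{i=1}^r\zeta_i\Big),\qquad\omega^{(r)}=1+\sum_{i=1}^r\omega_i.
\]
On $D$ we have $|s_j|\le(2R)^j$. By \eqref{e:hom} with $\theta=3R/\kappa_0$ and Cauchy's estimate, $\zeta_i$, $\omega_i$ and their first two $s$-derivatives are at most $4(3R/\kappa_0)^i$ there. By the chain rule and \eqref{e:Sj}, there is $K\ge2$, depending only on $R$ and $b_0$, such that for all $r\ge1$
\begin{equation}\label{e:K}
\sup_D|f_r|/N,\quad\sup_D|\omega^{(r)}|,\quad\sup_D|\partial_xf_r|,\quad\sum_y\sup_D|\partial_x\partial_yf_r|\ \le\ K^r.
\end{equation}

Set $\kappa=\kappa_0K^{-8}$, $\lambda_1=(\kappa/R)^2$ and $\cG=\{\xi\in D:|S_1-b|\le\kappa\}$. We require $\lambda_0\le\lambda_1$. Then $|S_j|\le(\lambda/\lambda_1)\kappa^j$ for $j\ge2$, so \eqref{e:hom} holds on $\cG$ with $\theta=K^{-8}$. The Schwarz lemma, applied to a common factor multiplying $s_2,s_3,\dots$, gives
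\begin{equation}\label{e:good}
|\zeta_i|+|\omega_i|\le C\lambda K^{-8i}\qquad\text{on }\cG\quad(i\ge2).
\end{equation}

\smallskip\noindent\emph{Step 2: the coefficients.}
Take $\epsilon,\eta$ from Proposition~\ref{prop:heat} for this $\kappa$, and decrease $\epsilon$ so that $\epsilon\le\eta/(2R)$. Let $\tau_r=\epsilon K^{-r}$. For $|t|\le\tau_r$, by \eqref{e:K}, the proposition applies to $tf_r$. It gives a measure $\mu_{r,t}$ with $\mu_{r,t}(\cG^c)\le4e^{-2\eta N}$, and shows that
\[
H_r(t)=N^{-1}\log\cE e^{tf_r},\qquad H_r(0)=0,
\]
is holomorphic for $|t|\le\tau_r$. Note that $H_1=\log A$.

Let $r_N$ be the largest integer with $K^{2r_N}\le N$. For $2\le r\le r_N$ and $|t|\le\tau_r$, we use \eqref{e:good} on $\cG$ and \eqref{e:K} on $\cG^c$ to get
\[
\big|e^{N(H_r(t)-H_{r-1}(t))}\big|=\Big|\int e^{t(f_r-f_{r-1})}\,d\mu_{r-1,t}\Big|\le e^{CN\lambda K^{-8r}}+4e^{-\eta N}.
\]
Since $K^{-8r}\ge N^{-4}$, it follows that $\Re(H_r-H_{r-1})\le C(\lambda+N^{-1})K^{-8r}$. Write $H_r=\sum_ih_{r,i}t^i$. The Borel--Carath\'eodory inequality gives
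\begin{equation}\label{e:BC}
|h_{r,i}-h_{r-1,i}|\le C(\lambda+N^{-1})K^{-8r}\tau_r^{-i}\qquad(i\ge1).
\end{equation}
We define
\[
U_N(t)=t-\sum_{i=1}^3h_{r_N,i}\,t^i,\qquad\beta_N=\cE\omega^{(r_N)}.
\]
The coefficients of $U_N$, and $\beta_N$, are real polynomials in $1/b$ and finitely many $a_k$. They are therefore holomorphic in $(g,\nu)$ and real on $\cK$. Summing \eqref{e:BC} over $r$ gives the first part of \eqref{e:close}. The second part is the case $t=0$ of the bound
\begin{equation}\label{e:omega}
\int|\omega^{(r)}-1|\,d\mu_{r,t}\le C(\lambda+N^{-1})\qquad(r\le r_N,\ |t|\le\tau_r),
\end{equation}
which follows from \eqref{e:K} and \eqref{e:good}.

\smallskip\noindent\emph{Step 3: choice of scale.}
For $|t|\le1/N$ both claims are trivial, since $B(t)=O(1)$. For $1/N\le|t|\le t_1$, let $r$ be the largest integer with $K^{2r}\le1/|t|$. If $t_1$ is small, then
\[
1\le r\le r_N,\qquad K^{-8r}=O(|t|^4),\qquad|t|/\tau_r\le\epsilon^{-1}|t|^{1/2}\le\tfrac12.
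\]
We apply \eqref{e:BC} to the terms of degree at least $4$ at scales $j\le r$, and to the terms of degree at most $3$ at scales $j>r$. This gives
\begin{equation}\label{e:Hr}
|H_r(t)-t+U_N(t)|\le C|t|^4+C\sum_{j\le r}K^{-8j}\frac{|t|^4}{\tau_j^4}+C\sum_{i=1}^3\sum_{j>r}K^{-8j}\frac{|t|^i}{\tau_j^i}=O(|t|^4).
\end{equation}
By the definition of $\mu_{r,t}$,
\begin{equation}\label{e:Bmu}
B(t)=e^{NH_r(t)}\int e^{-tf_r}Y_{Nt}\,d\mu_{r,t}.
\end{equation}
The integrand is at most $e^{N|t|(K^r+R)}\le e^{\eta N}$ in modulus, so $\cG^c$ contributes $O(e^{-\eta N})$ to the integral. On $\cG$, moving the contour for $Y_{Nt}$ to $|z|=b/8$ gives $Y_{Nt}=\omega e^{Nt\zeta}+O(e^{N|t|b/8})$. Also $|f_r/N-b|\le\kappa_0$ on $\cG$, so $\Re(tf_r)\ge N|t|b/2$ in the sector. Since $\zeta-f_r/N=O(K^{-8r})$ on $\cG$, we have there
\[
e^{-tf_r}Y_{Nt}=\omega\,e^{O(N|t|^4)}+O(e^{-cN|t|}).
\]
Together with \eqref{e:Hr}, this proves \eqref{e:upper}. It also proves \eqref{e:sharp} with $\int_\cG\omega\,d\mu_{r,t}$ in place of $\beta_N$.

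This last integral equals $\int\omega^{(r)}d\mu_{r,t}+O(K^{-8r})$. The function
\[
u\mapsto\int\omega^{(r)}d\mu_{r,u}=\cE(e^{uf_r}\omega^{(r)})/\cE e^{uf_r}
\]
is holomorphic for $|u|\le\tau_r$, and is bounded by \eqref{e:omega}. Its value at $t$ is thus $\cE\omega^{(r)}+O(|t|/\tau_r)$. Finally, $\cE\omega^{(r)}=\beta_N+O(K^{-8r})$, by \eqref{e:K} and \eqref{e:good} under $\mu_{r,0}$. This proves \eqref{e:sharp}.
\end{proof}

\subsection{Lower bounds}

For fixed $t>0$, the integral in \eqref{e:Bmu} could be small because of cancellation. We use analyticity to show that this cannot happen on a whole interval.

\begin{lemma}\label{lem:two}
Let $\Omega$ be a bounded Jordan domain which coincides near $0$ with the sector $|\arg u|<\pi/4$. Let $0<e_1<e_2$, with $(0,e_2]\subset\Omega$. There is $c>0$ such that every holomorphic $\Psi$ on $\Omega$ with $|\Psi|\le1$ satisfies
\[
\log|\Psi(u)|\le cu^2\max_{[e_1,e_2]}\log|\Psi|\qquad(0<u\le e_1).
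\]
\end{lemma}

\begin{proof}
By the two-constants theorem \cite[Section~4.3]{Ran}, the inequality holds with $cu^2$ replaced by the harmonic measure of $[e_1,e_2]$ in $\Omega\setminus[e_1,e_2]$, seen from $u$. This is a positive continuous function of $u\in(0,e_1]$. The map $u\mapsto u^2$ straightens the boundary at $0$, so Hopf's lemma bounds it below by $cu^2$.
\end{proof}

\begin{prop}\label{prop:lower}
For $\delta\in(0,\frac12]$ there is $C_\delta$ such that, for large $N$ and $N^{-1/4}\le t\le t_1/2$, some $t'\in[(1-\delta)t,t]$ satisfies
\[
\log W(t')\ge-NU_N(t')-C_\delta Nt^4.
\]
\end{prop}

\begin{proof}
Let $T=2t$. With $C\ge1$ as in \eqref{e:upper}, put
\[
\Psi(u)=C^{-1}W(u)\exp\big(NU_N(u)-CN(2T^2u^2-u^4)\big).
\]
Since $2\cos2\theta-\cos4\theta\ge1$ for $|\theta|\le\pi/4$, we have $\Re(2T^2u^2-u^4)\ge|u|^4$ in the sector $|u|<T$, $|\arg u|<\pi/4$. Thus $|\Psi|\le1$ there.

Let $u_*=c_*N^{-1/4}$, where $c_*\le\frac12$ is a small constant. By \eqref{e:sharp} and \eqref{e:close}, $W(u_*)e^{NU_N(u_*)}\ge\frac14$. Since $NT^2u_*^2\ge4c_*^2$, this gives $\log|\Psi(u_*)|\ge-C'NT^2u_*^2$. We rescale the sector to radius $1$ and apply Lemma~\ref{lem:two} at $u_*/T$. The maximum of $\log|\Psi|$ on $[(1-\delta)t,t]$ is then at least $-C_\delta NT^4$, and the claim follows.
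\end{proof}

\section{Proof of general results: Theorems~\ref{thm:phases}--\ref{thm:exponents}}\label{sec:proofs}

\subsection{Preliminaries}

By \eqref{e:close} and Cauchy's estimate, $v_i$ and its derivatives are within $O(\lambda)$ of their complete graph counterparts. The convergence $v_{i,N}\to v_i$ is locally uniform, with derivatives, by Vitali's theorem. Since $\partial_\nu V'(0)=M_1>0$, Theorem~\ref{thm:mf} and the implicit function theorem give the first two sentences of Theorem~\ref{thm:phases}. They also give $\alpha>0$, $\hat\nu_s=\nu_s+O(\lambda)$ and $\hat g_c=g_c+O(\lambda)$.

Below, the constant in the expression $U(t)-Ct^4$ is that of \eqref{e:upper}.

\begin{lemma}\label{lem:tail}
Let $g\ge\hat g_c$ and $\delta>0$. There are $c>0$ and a neighbourhood of $(g,\hat\nu_s(g))$ in which $N\int_\delta^\infty W\le e^{-cN}$ for large $N$.
\end{lemma}

\begin{proof}
The point in question is within $O(\lambda)$ of the compact arc $\{(g,\nu_c(g)):g\in\overline I,\ g\ge g_c\}$. On this arc, $\max(V''(0),V'''(0))$ is bounded below by a positive constant. So at our point $v_2\ge0$ and $\max(v_2,v_3)\ge c_1$, with $c_1>0$ independent of $\lambda$. Hence $U(t)-Ct^4>0$ on $(0,\delta_0]$, for some $\delta_0\in(0,t_1]$ independent of $\lambda$. By continuity, \eqref{e:upper} gives the required bound for the integral over $[\delta,\delta_0]$.

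By Theorem~\ref{thm:mf} and \eqref{e:growth}, there is $c_2>0$ such that $V(t)\ge c_2t$ for $t\ge\delta_0$, throughout a fixed neighbourhood of the arc. For small $\lambda_0$, \eqref{e:global} therefore bounds the integral over $[\delta_0,\infty)$.
\end{proof}

We next relate $t$ to the length. Give a path of duration $T$ the weight $p_N(L_T)\,dT$ relative to the law of $X$, and add an atom of mass $1$ with $T=0$ and no holding intervals. Given that there are $n$ holding intervals, let $Nt$ have the Gamma$(n+1)$ law. This defines a measure $\fm$ of mass $1+\chi$. By the proof of Lemma~\ref{lem:rep}, its $t$-marginal is $NW(t)\,dt$. We have $p_N(L_T)\le e^{CT}$, and for the free walk of duration $T$ the mean of $e^{Nt/2}$ is $E\,2^{n+1}=4e^T$. So for each $\delta>0$ there is $\delta'>0$ such that
\begin{equation}\label{e:Tt}
\fm(t\ge\delta,\ T\le\delta'N)\le Ce^{-\delta N/4}.
\end{equation}

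For $\sigma\ge0$, define
\[
F^\sigma=\limsup_{N\to\infty}\frac1N\log\Big(N\int_\sigma^\infty W\Big).
\]
Then $F^0=F$. Each $F^\sigma$ is convex in $\nu$, because $\fm(t\ge\sigma)$ is the Laplace transform of a positive measure. Since $B$ is increasing, $N\int_{t'}^\infty W\ge W(t')$. Proposition~\ref{prop:lower} therefore gives
\begin{equation}\label{e:Flow}
F^\sigma\ge-\max_{[(1-\delta)t,t]}U-C_\delta t^4\qquad\big(0<t\le t_1/2,\ \sigma\le(1-\delta)t\big).
\end{equation}
In a neighbourhood given by Lemma~\ref{lem:tail}, with $\sigma\le\delta\le t_1$, \eqref{e:upper} gives
\begin{equation}\label{e:Fup}
F^\sigma\le\max\Big\{-c,\ -\min_{\sigma\le t\le\delta}\big(U(t)-Ct^4\big)\Big\}.
\end{equation}

\subsection{The phases}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(i)--(ii) and Theorem~\ref{thm:exponents}(ii)]
The function $F$ is nonnegative, convex, and nonincreasing in $\nu$. Near the upper edge of $\cK$ we have $V(t)\ge ct$, so $F=0$ there by \eqref{e:global}. By \eqref{e:Flow} with small $t$,
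\begin{equation}\label{e:Fpos}
F>0\qquad\text{if }v_1<0,\ \text{ or if }v_1=0>v_2.
\end{equation}
Hence $\hat\nu_c(g)=\min\{\nu\in I':F(g,\nu)=0\}$ exists and is at least $\hat\nu_s(g)$. It is convex because $\{F=0\}$ is convex.

\smallskip\noindent\emph{Dense phase.}
For $\nu<\hat\nu_c(g)$ we have $F>0$, and by convexity $\rho\ge-\partial_\nu^+F>0$. Since $\chi\ge a_1$, the limit of $N^{-1}\log\chi$ is also $F$. The identity
\begin{equation}\label{e:mgf}
\mathbb Ee^{-\theta L}=\chi(g,\nu+\theta)/\chi(g,\nu)
\end{equation}
and Markov's inequality show that $L/N$ concentrates on $[-\partial_\nu^+F,\rho]$. This interval is a single point for all but countably many $\nu$.

\smallskip\noindent\emph{Dilute phase.}
For $\nu>\hat\nu_c(g)$ we have $v_1>0$. Choose $\delta\le t_1$ such that $U_N(t)-Ct^4\ge v_1t/2$ on $[0,\delta]$ for large $N$, and choose $\theta>0$ with $F(g,\nu-\theta)=0$. By \eqref{e:Tt},
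\[
N\int_\delta^\infty W\le Ce^{-\delta N/4}+e^{-\theta\delta'N}\big(1+\chi(g,\nu-\theta)\big)\to0.
\]
By \eqref{e:upper}, the interval $[N^{-2/3},\delta]$ also contributes $o(1)$ to \eqref{e:rep}. By \eqref{e:sharp}, the interval $[0,N^{-2/3}]$ contributes $\beta/v_1+o(1)$, up to an error bounded by $CN\int_0^\infty e^{-cNt}dt$. This proves Theorem~\ref{thm:exponents}(ii). In particular $\chi$ is bounded, and so is $\mathbb EL$ by \eqref{e:mgf}.

\smallskip\noindent\emph{Order of the transition.}
Let $g\ge\hat g_c$. For small $s\ge0$, \eqref{e:Fup} with small $\delta$ gives
\[
F(g,\hat\nu_s(g)-s)\le\sup_{t\ge0}(Cst-ct^3)=O(s^{3/2}).
\]
Thus $\hat\nu_c(g)=\hat\nu_s(g)$, and $\rho=0$ at this point.

Let $g<\hat g_c$. Then $\hat\nu_c(g)>\hat\nu_s(g)$ by \eqref{e:Fpos}. For $\nu$ slightly below $\hat\nu_c(g)$, the coefficient $v_1$ is therefore bounded below by a positive constant. By \eqref{e:upper}, $\fm(t\le\delta)=O(1)$ for some $\delta>0$ independent of $\nu$, and so $\fm(T\le\delta'N)=O(1)$ by \eqref{e:Tt}. The total mass of $\fm$ is exponentially large, so $L>\delta'N$ with probability tending to one. Hence $\rho(g,\nu)\ge\delta'$. The left derivative of a convex function is left-continuous, so $\rho(g,\hat\nu_c(g))\ge\delta'$.
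\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}(iii)]
By \eqref{e:global} and \eqref{e:growth}, $F\le-\min V+O(\sqrt\lambda)$. Also, if $\nu>\nu_c(g)$ then $F=0$ for small $\lambda$.

For the lower bound, choose $T$ so that all minimisers of $V$ are less than $T-1$ throughout $\cK$. Let
\[
\Omega=\{0<|t|<\epsilon_1,\ |\arg t|<\pi/4\}\cup\{0<|t|<T,\ |\arg t|<\epsilon_1\}.
\]
For small fixed $\epsilon_1$, we have $2|A(t)|\ge A(|t|)$ and $\Re(tA'(t)/A(t))>0$ in $\Omega$. The second inequality says that $|A|$ increases along rays. By \eqref{e:globalC},
\[
\Psi(t)=(1+NT)^{-1}e^{-C\sqrt\lambda NT}B(t)A(t)^{-N}
\]
has modulus at most $1$ in $\Omega$. Note that $BA^{-N}=We^{NV}$.

Let $t=\lambda^{1/8}$. For large $N$, Proposition~\ref{prop:lower} and \eqref{e:close} give $t'\in[t/2,t]$ with $\log|\Psi(t')|\ge-CN\sqrt\lambda$. Fix $\delta>0$, and let $\mathcal I$ be one of the finitely many intervals $[j\delta,(j+1)\delta]\subset(0,T)$. For small $\lambda$, Lemma~\ref{lem:two} gives $\max_{\mathcal I}\log|\Psi|\ge-C_\delta N\lambda^{1/4}$. Since $1+\chi\ge\sup_{t\ge0}W(t)$, we obtain
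\[
F\ge-\max_{\mathcal I}V-C_\delta\lambda^{1/4}.
\]
We let $\lambda\to0$ and then $\delta\to0$ to conclude that $F\to-\min V$. The convergence of $\hat\nu_c$ follows. In the dense phase $\min V$ has $\nu$-derivative $\partial_\nu V(t_0)$, so the convergence of $\rho$ follows from convexity.
\end{proof}

\subsection{The scaling windows}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{Susceptibility and length.}
By Lemma~\ref{lem:tail}, we may restrict the first integral in \eqref{e:rep} to $t\le\delta$, with $\delta$ small. Put $t=t_Nu$. By \eqref{e:sharp}, for $u>0$,
\[
W(t_Nu)\to\beta\exp\Big(-\sum_{i<k}x_iu^i-u^k\Big).
\]
By \eqref{e:upper}, $W(t_Nu)\le C\exp(C\sum_{i<k}u^i-u^k/2)$ for $t_Nu\le\delta$. Dominated convergence gives \eqref{e:profile}.

Replacing $\nu_N$ by $\nu_N+\theta/(\alpha Nt_N)$ changes $x_1$ to $x_1+\theta$ and, when $k=3$, leaves $x_2$ unchanged. By \eqref{e:mgf}, the Laplace transform of $L/(\alpha Nt_N)$ converges to that of the stated law for every real $\theta$. This gives convergence in distribution and of all moments.

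\smallskip\noindent\emph{Two-point function.}
For a matrix $\Gamma$, let $\|\Gamma\|_1=N^{-2}\sum_{x,y}|\Gamma_{xy}|$. Then $\|N\Gamma\|_1\le\sqrt N\|\Gamma\|$, and $\|\varphi_i\varphi_j^{\mathsf T}\|_1\le R^2(R\lambda)^{i+j-2}$ on $D$. Fix $\delta>0$ and let $t\in[\delta t_N,t_N/\delta]$. We repeat the argument from \eqref{e:Bmu} with \eqref{e:resmat} in place of \eqref{e:res}. The set $\cG^c$ and the circle $|z|=b/8$ now give errors $O(\sqrt Ne^{-cNt})=o(1)$. So, in the norm $\|\cdot\|_1$ and uniformly in $t$,
\begin{equation}\label{e:Gamma}
Ne^{-Nt}\cE(\xi e^{NtP\xi})=e^{-NU_N(t)}\Big(\int_\cG\Gamma\,d\mu_{r,t}+o(1)\Big),\qquad
\Gamma=\omega\sum_{i,j\ge1}\zeta^{1-i-j}\varphi_i\varphi_j^{\mathsf T}.
\end{equation}

Truncate the sum over $i,j$ and the homogeneous expansion of $\omega\zeta^{1-i-j}$. This approximates $\Gamma$ on $\cG$ to any given accuracy, uniformly in $N$, by a finite sum of terms $\Phi=\pi(s)\varphi_i\varphi_j^{\mathsf T}$ with $\pi$ a polynomial. Each such $\Phi$ is holomorphic and bounded on $D$, uniformly in $N$. As at the end of the proof of Proposition~\ref{prop:small}, $\int_\cG\Phi\,d\mu_{r,t}=\cE\Phi+o(1)$.

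Now $\cE$ is given by a product measure. Under a product measure, the martingale decomposition bounds the covariance of two functions by the sum, over coordinates, of the products of their oscillations. By \eqref{e:Sj}, each $s_j$ thus has variance $O(1/N)$. Also $\sum_x\sup_D|\partial_y(\varphi_i)_x|\le i(2R)^i$, so the covariance matrix of $\varphi_i$ and $\varphi_j$ has $\|\cdot\|_1$ norm $O(1/N)$. Therefore $\cE\Phi=\pi(\cE s)(\cE\varphi_i)(\cE\varphi_j)^{\mathsf T}+o(1)$. The integral in \eqref{e:Gamma} is consequently $\Gamma_0+o(1)$, where
\[
\Gamma_0=\omega(\cE s)\sum_{i,j\ge1}\zeta(\cE s)^{1-i-j}(\cE\varphi_i)(\cE\varphi_j)^{\mathsf T}
\]
has rank at most one and does not depend on $t$.

For every $t\ge0$, the left side of \eqref{e:Gamma} has nonnegative entries with average $W+W'/N$. By the first part of the proof, the values $t\notin[\delta t_N,t_N/\delta]$ therefore contribute a fraction of $\|NG\|_1=\chi$ which tends to zero as $N\to\infty$ and then $\delta\to0$. Hence $\|NG/\chi-\Gamma_0/\beta\|_1\to0$. In a rank-one matrix with nonzero average, each entry is the product of its row and column averages divided by the overall average. The row averages of the symmetric matrix $NG/\chi$ are $\chi_x/\chi$, and its overall average is $1$. This gives \eqref{e:plateau}.
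\end{proof}

\subsection{Phase boundary and density}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}(i)]
Let $g=\hat g_c-s$ and $\nu=\hat\nu_s(g)+xs^2$, with $x>0$. As $s\downarrow0$,
\[
s^{-3}U(su)\to\alpha xu-\gamma u^2+v_3u^3.
\]
If $4\alpha v_3x<\gamma^2$, the limit is negative for some $u>0$, and \eqref{e:Flow} gives $F>0$ for small $s$. If $4\alpha v_3x>\gamma^2$, then for small $\delta$ and $s$ the quadratic $v_1+v_2t+(v_3-C\delta)t^2$ has negative discriminant, and \eqref{e:Fup} gives $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}(iii)]
Consider a sequence of points as in the statement. Far enough along it, each point is of one of two types. Either $v_1<0$, or else $g<\hat g_c$ and the limit is the tricritical point. In the second case, if $v_1\ge0$, part (i) gives $v_2<0$ and $4v_1v_3\le(1+o(1))v_2^2$. In all cases $U$ has a local minimiser $\hat t>0$ with $U''(\hat t)>0$, and $\hat t\to0$.

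Put $\Theta=\hat t^2U''(\hat t)$ and $y=v_3\hat t^3/\Theta$. Then
\[
U(\hat tu)/\Theta=U_y(u):=(u-1)^2\big(\tfrac12+y(u-1)\big)+y-\tfrac12=(3y-1)u+(\tfrac12-3y)u^2+yu^3.
\]
If the limit point is not tricritical, then $\Theta$ has order $\hat t^2$ and $y\to0$. If it is tricritical, then $y>0$. In that case $y\le\frac13$ when $v_1\le0$. When $v_1>0$, the identity $4v_1v_3/v_2^2=\frac43(1-(6y-1)^{-2})$ gives $y\le\frac12+o(1)$. Thus $\hat t^4=o(\Theta)$ in all cases. It suffices to treat subsequences along which $y$ converges, and we now write $y\in[0,\frac12]$ for the limit.

Keep $\hat t$ and $\Theta$ as above, and replace $\nu$ by $\nu+\theta\Theta/\hat t$. This adds $\alpha\theta u$ to the limit of $U(\hat tu)/\Theta$. For small $\delta$, the function $(U(t)-Ct^4)/\Theta$ tends to infinity with $u=t/\hat t$, uniformly for $t\le\delta$ and far along the sequence. Indeed, $Ct^4\le\frac12v_3t^3$ in the tricritical case, and $|v_3|t^3+Ct^4\le\frac12v_2t^2$ otherwise. So \eqref{e:Flow} and \eqref{e:Fup} give
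\[
\Theta^{-1}F^{\hat t/2}(g,\nu+\theta\Theta/\hat t)\to-\min_{u\ge1/2}\big(U_y(u)+\alpha\theta u\big).
\]
At $\theta=0$ the minimum is attained only at $u=1$, so the limit has derivative $-\alpha$ there. By convexity, $-\partial_\nu^-F^{\hat t/2}\sim\alpha\hat t$.

It remains to show that $F=F^{\hat t/2}$ for small $\theta<0$, and hence at $\theta=0$ by continuity. If $y<\frac12$, then $\min_{[0,1/2]}U_y>U_y(1)$. By \eqref{e:upper}, the interval $[0,\hat t/2]$ then contributes to \eqref{e:rep} at a smaller exponential rate than its complement. If $y=\frac12$, then $U_y(u)=\frac12u(1-u)^2\ge u/8$ on $[0,\frac12]$. That interval then contributes at rate at most zero, whereas $F>0$ for $\theta<0$. This proves $\rho\sim\alpha\hat t$.

The three special cases follow by solving $U'(\hat t)=0$. In the last one we use $4v_1v_3\sim v_2^2$, from part (i).
\end{proof}

\section{Phase diagram for the complete graph: proof of Theorem~\ref{thm:mf}}\label{sec:mf}

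In this section $(g,\nu)$ ranges over $\R^2$. From the preceding sections we use only \eqref{e:growth} and the notation $w(s)=p(s)e^{-s}$, $q(s)=3s^2+2gs+\nu$.

\subsection{Critical points of the effective potential}

The following lemma is an instance of the variation diminishing property of totally positive kernels \cite{Kar}.

\begin{lemma}\label{lem:zeros}
The function $V'$ has at most two zeros in $[0,\infty)$, counted with multiplicity, and at most one if $V'(0)<0$. If $V'(0)=0\le V''(0)$, then $V'>0$ on $(0,\infty)$. If $V'(0)=V''(0)=0$, then $V'''(0)>0$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
A(t)V'(t)=\sum_{k\ge0}\frac{d_kt^k}{k!},\qquad d_k=a_k-a_{k+1}=\frac1{k!}\int_0^\infty q(s)w(s)s^k\,ds.
\]
We claim that there are no $i<j<k$ with $d_i\le0$, $d_j\ge0$ and $d_k\le0$. To prove this, it suffices to find a nonzero polynomial $\pi(s)=c_1s^i-c_2s^j+c_3s^k$, with $c_1,c_2,c_3\ge0$, such that $q\pi\ge0$ on $(0,\infty)$. For then $\int q\pi w>0$, which contradicts the three inequalities.

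If $q\ge0$ on $(0,\infty)$, take $\pi=s^k$. If $q$ changes sign once, at $s_1$, take $\pi=s^k-s_1^{k-j}s^j$. If $q$ changes sign at $s_1<s_2$, note that $s^{j-i}$ is an increasing, strictly concave function of $s^{k-i}$ which vanishes at $0$. Its chord through the points corresponding to $s_1,s_2$ has the form $c_1+c_3s^{k-i}$ with $c_1,c_3>0$, and we take $c_2=1$. This proves the claim.

By the claim, $(d_k)$ has at most two sign changes, and at most one if $d_0\le0$. Moreover, if $d_0=0\le d_1$, then $d_k>0$ for all $k\ge2$. The lemma follows from Descartes' rule of signs for power series \cite[Part~V, Chapter~1]{PS}.
\end{proof}

\subsection{The tricritical point and the phase boundary}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
We have $\partial_\nu M_k=-M_{k+1}$ and $\partial_gM_k=-M_{k+2}$, and $M_0$ decreases from $\infty$ to $0$ as $\nu$ increases. So $\{M_0=1\}$ is an analytic curve $\nu_s$, with slope $-M_2/M_1$. On it, $w$ is a probability density and $V''(0)=d_1=1-M_1$. By the Cauchy--Schwarz inequality, along the curve,
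\[
\frac d{dg}(1-M_1)=M_3-M_2^2/M_1>0.
\]

We check that $1-M_1$ takes both signs. On the curve, $\int qw=d_0=0$, so $d_1$ is the covariance of $q(s)$ and $s$ under $w$. For $g\ge0$ this is positive, since $q$ is increasing. For $g=-2h$ with $h$ large, write
\[
w(s)=\exp\big(-s[(s-h)^2+\nu+1-h^2]\big).
\]
We must have $\nu+1-h^2>-1$, since otherwise $w\ge1$ on $[h-1,h+1]$. Hence $\int_0^{h/2}w\le(h^2/4-1)^{-1}$, and $M_1\to\infty$ as $h\to\infty$. So $g_c$ exists and is unique.

For $t>0$, $A(t)$ is convex in $(g,\nu)$ and strictly decreasing in $\nu$. The set of parameters for which $V\ge0$ is therefore closed, convex, and preserved by increasing $\nu$. It contains $\{\nu\ge g^2/3\}$, where $q\ge0$, and it is contained in $\{\nu\ge\nu_s(g)\}$. Thus it has the form $\{\nu\ge\nu_c(g)\}$, with $\nu_c$ finite and convex and $\nu_c\ge\nu_s$. Strict monotonicity gives the first row of the table. For $g\ge g_c$, Lemma~\ref{lem:zeros} gives $\nu_c(g)=\nu_s(g)$ and the next two rows.

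Let $g<g_c$. At $\nu_s(g)$ we have $V'(0)=0>V''(0)$, so $\nu_c(g)>\nu_s(g)$. At $\nu_c(g)$ we therefore have $V'(0)>0$ and $V\ge0$. There must be $t_0>0$ with $V(t_0)=0$, since otherwise, by \eqref{e:growth}, $V\ge0$ would persist for slightly smaller $\nu$. Then $V'$ vanishes at $t_0$ and at a point of $(0,t_0)$. By Lemma~\ref{lem:zeros} these are its only zeros, and they are simple. So $t_0$ is unique and $V''(t_0)>0$. Since $\partial_\nu V(t_0)>0$, the implicit function theorem for $V(t_0)=V'(t_0)=0$ shows that $\nu_c$ is analytic for $g<g_c$.

Let $\nu<\nu_c(g)$. Then $V$ attains a negative minimum at some $t_0>0$. Either $V'(0)<0$, or $V'$ has another zero in $[0,t_0)$. In both cases Lemma~\ref{lem:zeros} shows that $V''(t_0)>0$. The minimiser is unique, since two minimisers would give three zeros of $V'$.

Finally, in the last two rows $A'(t_0)=A(t_0)$, so $V''(t_0)=1-A''(t_0)/A(t_0)<1$.
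\end{proof}

The proof of \cite[Theorem~1.5]{BS} also takes the signs of three combinations of moments from numerical integration. At the tricritical point, $1-\frac12M_2=V'''(0)>0$ and $M_3-M_2^2>0$, as shown above. The third combination is
\[
M_1^2M_4-2M_1M_2M_3+M_2^3=\int_0^\infty(M_1s^2-M_2s)^2w(s)\,ds>0.
\]
Since this holds for all $(g,\nu)$, the statement on tangential approach in that theorem, proved there on an arc next to the tricritical point, holds along the entire second-order curve.

\end{document}
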